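\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand{\CM}{Cohen-Macaulay}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rt}{\rightarrow}
\newcommand{\sub}{\subseteq}
\newcommand{\wt}{\widetilde}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\e}{\operatorname{end}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}

\theoremstyle{definition}
\newtheorem{s}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

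\begin{document}

\title[A realization theorem for associated graded rings]{A realization theorem for associated graded rings: \\ depth, regularity and the Ratliff-Rush filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an $\m$-primary ideal $I$ in a $d$-dimensional \CM\ local ring $A$, the first $d$ local cohomology modules of $\bigoplus_n A/I^n$ govern the Ratliff-Rush filtration and the depths of all the rings $G_{I^n}(A)$. We determine, in equal characteristic, exactly which modules occur. For $d\geq 2$ they all occur for normal Gorenstein domains, after a purely transcendental extension of the ground field. As applications we classify the functions $n\mapsto \depth G_{I^n}(A)$, answer a question of Puthenpurakal, and show that the regularity of the tangent cone of a normal Gorenstein singularity can be doubly exponential in its multiplicity. We also disprove, in two variables, the conjecture of Eisenbud and Ulrich on the regularity of Rees algebras.
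\end{abstract}
\maketitle

\section*{Introduction}

Let $(A,\m)$ be a \CM\ local ring of dimension $d\geq 1$ and let $I$ be an $\m$-primary ideal. Write $R(I)$, $G_I(A)$ and $F(I)$ for the Rees algebra, the associated graded ring and the fiber cone of $I$. Much of the theory of Hilbert functions consists of conditions which force $G_I(A)$ to have large depth or small regularity; see \cite{RV}. Puthenpurakal \cite{Pu} showed that many such questions concern one object, which up to a shift is
\[
\LL^I(A)=\bigoplus_{n\in\Z}A/I^n \qquad (I^n=A \text{ for } n\leq 0).
\]
Its local cohomology modules $H^i(\LL^I(A))$, $i<d$, compute the Ratliff-Rush closures $\wt{I^n}$ and the depths of all the higher associated graded rings $G_{I^n}(A)$. He found restrictions on these modules and derived restrictions on the depths. In this paper we determine what is actually possible.

\medskip
\noindent\textbf{Technique:}
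Let $k$ be a field and set
\[
\Lambda=k[X_1,\ldots,X_d,\tau],\qquad \deg X_i=1,\quad \deg\tau=-1.
\]
Suppose $k$ is a coefficient field of $A$ and $(x_1,\ldots,x_d)$ is a reduction of $I$. Then $\LL^I(A)$ is a graded $\Lambda$-module: $X_i$ acts as multiplication by $x_i$ from $A/I^n$ to $A/I^{n+1}$, and $\tau$ acts as the natural map $A/I^n\rt A/I^{n-1}$. We write $H^i(-)$ for local cohomology with respect to $(X_1,\ldots,X_d)$.

\begin{main}
Let $k$ be a field and let $d\geq 1$.
\begin{enumerate}[\rm 1.]
\item For $A$ and $I$ as above there is a finitely generated graded $\Lambda$-module $C$, with $C_n=0$ for $n\leq 0$, such that
\[
H^i(\LL^I(A))\cong H^i(C)\quad\text{as graded $\Lambda$-modules, for all } i<d.
\]
\item Conversely, every such $C$ arises in this way from a Gorenstein local ring $A$ of dimension $d$, essentially of finite type over $k$. If $C_1=0$ we can take $I=\m$.
\item If we allow a purely transcendental extension of $k$, the ring in {\rm 2} can be chosen regular in codimension $\min\{2,d-1\}$. It is then a normal domain if $d\geq2$, and an isolated singularity if $d\leq 3$.
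\end{enumerate}
\end{main}

Part 1 is elementary; the content lies in 2 and 3. In particular, normality and the Gorenstein property impose no restriction on this cohomology.

\medskip
\noindent\textbf{Applications:}

\noindent\textbf{I.} Call $n\mapsto\depth G_{I^n}(A)$ the \emph{depth function} of $I$. Elias \cite{El} proved that it is eventually constant; see also \cite[7.5]{Pu}. Its limit is denoted by $\xi_I(A)$. In Theorem \ref{depththm} we prove that a function $\delta\colon\{1,2,\ldots\}\rt\{0,\ldots,d\}$ is a depth function in dimension $d$ if and only if
\begin{center}
\emph{$\delta$ is eventually a positive constant, and $\delta(n)\leq\delta(mn)$ for all $m,n$.}
\end{center}
We also classify the depth functions of maximal ideals. For $d\geq 2$ all of these functions occur in normal Gorenstein domains.

\smallskip
\noindent\textbf{II.} In \cite[7.14]{Pu} it is left open whether a two-dimensional \CM\ local ring can have $G_\m(A)$ generalized \CM\ and $\xi_\m(A)=1$. Example \ref{question} gives a normal Gorenstein surface singularity with these properties.

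\smallskip
\noindent\textbf{III.} A standard graded \CM\ ring has regularity less than its multiplicity $e$. For the tangent cone of a \CM\ local ring, Srinivas and Trivedi \cite{ST2} proved that only finitely many Hilbert functions occur for given $d$ and $e$. Rossi, Trung and Valla \cite{RTV} gave a bound which implies $\reg G_\m(A)\leq e^{3(d-1)!}$ for $d\geq 2$. We show that an exponent growing exponentially with $d$ is unavoidable. By Theorem \ref{regthm}, for all large $d$ and all $D\geq2$ there is a normal Gorenstein domain of dimension $d$ with
\[
e\leq 60\,dD\qquad\text{and}\qquad \reg G_\m(A)> D^{2^{cd}},
\]
where $c>0$ is an absolute constant. In these rings the Ratliff-Rush filtration differs from the $\m$-adic one, and the Hilbert-Samuel function differs from its polynomial, in some degree at least $D^{2^{cd}}$. So none of these invariants is bounded by a polynomial in $d$ and $e$.

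\smallskip
\noindent\textbf{IV.} Eisenbud and Ulrich \cite{EU} conjectured that $\reg R(I)=\reg F(I)$ when $I$ is generated by forms of one degree and is primary to the graded maximal ideal. Rossi, D.~T.~Trung and N.~V.~Trung \cite{RTT} confirmed this for large classes of monomial ideals in two variables. We know of no earlier counterexample in a polynomial ring. In Theorem \ref{euthm} we show that $\reg R(I)-\reg F(I)$ is unbounded for four-generated monomial ideals in two variables with $F(I)$ \CM. This result is independent of the Main Theorem.

\medskip
The closest earlier results known to us prescribe the cohomology of a ring itself: Evans and Griffith \cite{EG} did this for normal domains, and Goto \cite{Go} for Buchsbaum rings, by idealization. In our problem the ring has no lower cohomology, and all of it has to be created by passing to the associated graded ring. The analogue of \textbf{I} for the functions $\depth A/I^n$ is proved in \cite{HNTT}. The Mayr-Meyer ideals \cite{MM}, \cite{BS} which we use in \textbf{III} were used by McCullough and Peeva \cite{MP} against the Eisenbud-Goto conjecture. Doubling a ring by its canonical module is a standard device; it was applied to Hilbert functions in \cite{OST}. The invariance of Hilbert functions under perturbations of high order goes back to \cite{ST1}.

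The paper is organized as follows. Section one fixes notation and recalls what we need from \cite{Pu}. In section two we pass between $\Lambda$-modules and filtrations. In section three we embed an arbitrary filtration in the adic filtration of a Gorenstein ring. In section four we make the ring normal and prove the Main Theorem. Section five contains \textbf{I} and \textbf{II}, section six contains \textbf{III}, and section seven contains \textbf{IV}.

\section{Preliminaries}

Length is denoted by $\lambda(-)$. For a graded module $N$ we set $\e(N)=\sup\{n\mid N_n\neq0\}$. Throughout,
\[
P=k[x_1,\ldots,x_d]_{(x_1,\ldots,x_d)},\qquad B=k[X_1,\ldots,X_d],\qquad \Lambda=B[\tau].
\]
The maximal ideal of $P$ is $\n$, and $\n^j=P$ for $j\leq0$. We write $(-)^*=\Hom_P(-,P)$.

\begin{s}\label{filt}\textbf{Filtrations.}
Let $F$ be a finite free $P$-module. A \emph{good filtration} of $F$ is a chain of submodules $F_n$, $n\in\Z$, such that $F_n=F$ for $n\leq0$, $\n F_n\sub F_{n+1}\sub F_n$ for all $n$, and $\n F_n=F_{n+1}$ for $n\gg0$. As in the introduction, $\LL(F)=\bigoplus_nF/F_n$ is a graded $\Lambda$-module.

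The filtration is \emph{split} if $F$ has a basis whose elements $b$ carry \emph{weights} $w(b)\geq0$ such that $F_n=\bigoplus_b\n^{n-w(b)}b$. In that case
\[
\LL(F)\cong\bigoplus_b\bigoplus_{j>w(b)}B(-j)
\]
as a $B$-module. Hence $H^i(\LL(F))=0$ for $i<d$.
\end{s}

\begin{s}\label{facts}\textbf{Results from \cite{Pu}.}
Let $(A,\m)$ be \CM\ of dimension $d\geq1$, let $I$ be $\m$-primary, and set $\LL=\LL^I(A)$. In the notation of \cite{Pu} this is $L^I(A)(-1)$. There, local cohomology is taken with respect to the graded maximal ideal of $R(I)$. This agrees with $H^i(-)$ whenever the latter is defined, since every element of $\LL$ is killed by a power of $\m$ and $(x_1,\ldots,x_d)$ is a reduction of $I$. We use the following facts.
\begin{enumerate}[\rm (a)]
\item $H^0(\LL)_n=\wt{I^n}/I^n$, where $\wt{I^n}=\bigcup_j(I^{n+j}:I^j)$ \cite[3.8]{Pu}.
\item If $\wt{I^n}\neq I^n$ then $\reg G_I(A)\geq n+1$ \cite[4.3]{Pu}.
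\item $\depth G_{I^n}(A)$ is the least $i<d$ such that $H^i(\LL)_{nj}\neq0$ for some $j\in\Z$. It is $d$ if there is no such $i$. This follows from \cite[4.5]{Pu}, because $\LL^{I^n}(A)$ is the $n$-th Veronese module of $\LL$.
\item $\depth G_{I^n}(A)$ is a positive constant for $n\gg0$ \cite[7.5]{Pu}.
\item If $H^i(\LL)$ has finite length for all $i<d$, then $G_I(A)$ is generalized \CM. This follows from the exact sequence $0\rt G_I(A)\rt\LL(1)\rt\LL\rt0$.
\end{enumerate}
\end{s}

\section{Modules and filtrations}

We first prove part 1 of the Main Theorem.

\begin{proposition}\label{necessary}
Let $(A,\m)$ be \CM\ of dimension $d$ with coefficient field $k$. Let $J=(x_1,\ldots,x_d)$ be a reduction of the $\m$-primary ideal $I$, say $I^{r+1}=JI^r$. Set $C=\bigoplus_nJ^{n-r}/I^n$. Then $C$ is a finitely generated $\Lambda$-module, $C_n=0$ for $n\leq0$, and $H^i(C)\cong H^i(\LL^I(A))$ for $i<d$.
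\end{proposition}
\begin{proof}
Note that $I^n\sub J^{n-r}$ for all $n$. The module $C$ is cyclic over $A[Jt,t^{-1}]$ and is killed by $J^r$. Since $A/J^r$ is finite over $k$, it follows that $C$ is finite over $\Lambda$. There is an exact sequence
\[
0\rt C\rt\LL^I(A)\rt\LL^J(A)(-r)\rt0.
\]
The module $\LL^J(A)$ is an increasing union of iterated extensions of shifts of $G_J(A)=(A/J)[X_1,\ldots,X_d]$. So $H^i(\LL^J(A))=0$ for $i<d$, and the result follows.
\end{proof}

\begin{proposition}\label{modtofilt}
Let $C$ be a finitely generated graded $\Lambda$-module with $C_n=0$ for $n\leq0$. There is a finite free $P$-module $F$, with a good filtration $F_n$ and a split filtration $F'_n\supseteq F_n$, such that $C\cong\bigoplus_nF'_n/F_n$. Consequently
\[
H^i(\LL(F))\cong H^i(C)\quad\text{for } i<d.
\]
If $C_1=0$ then we can arrange that $F_1=F$.
\end{proposition}
\begin{proof}
Identify $\Lambda$ with a subring of $k[x_1,\ldots,x_d][t,t^{-1}]$ by $X_i=x_it$ and $\tau=t^{-1}$. Then $\Lambda_P=\bigoplus_n\n^nt^n$ is a localization of $\Lambda$. For degree reasons a power of $\tau$ kills $C$. So each $x_i=X_i\tau$ is nilpotent on $C$, and $C$ is a $\Lambda_P$-module.

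Choose nonzero homogeneous generators of $C$. Let $F$ have one basis element for each generator, with weight equal to its degree, and let $F'_n$ be the resulting split filtration. Then $\bigoplus_nF'_nt^n$ is a free $\Lambda_P$-module which maps onto $C$. Write the kernel as $\bigoplus_nF_nt^n$. It is finitely generated, and $F_n=F'_n=F$ for $n\leq0$. So $F_n$ is a good filtration. If $C_1=0$ then also $F_1=F_1'=F$. The assertion on cohomology follows from \ref{filt} and the exact sequence $0\rt C\rt\bigoplus_n F/F_n\rt\bigoplus_n F/F'_n\rt0$.
\end{proof}

\section{From a filtration to a Gorenstein ring}

\begin{s}\label{setup}\textbf{Setup.}
Let $F_n$ be a good filtration of a finite free $P$-module $F$. Choose a basis $(f_i)$ of $F$ and integers $w_i\geq0$ such that $f_i\in F_{w_i}$ and, for every $n$, the $f_i$ with $w_i\geq n$ span the image of $F_n$ in $F/\n F$. If $F_1=F$ then all $w_i\geq1$.

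Take generators of the finitely many $F_j$ which determine the filtration. Subtracting combinations of the $f_i$ with $w_i\geq j$, we may move them into $\n F$. Those with $j\leq1$ are then redundant. So there are finitely many elements
\[
g_\alpha\in\n F\cap F_{j_\alpha},\qquad j_\alpha\geq2,
\]
such that for all $n$
\begin{equation}\label{gens}
F_n=\sum_i\n^{n-w_i}f_i+\sum_\alpha\n^{n-j_\alpha}g_\alpha .
\end{equation}
Fix $r\geq1$ with $w_i\leq r$ and $j_\alpha\leq r$ for all $i,\alpha$. Set
\begin{equation}\label{rank}
R=\sum_i\max\{w_i,1\}+\sum_\alpha(j_\alpha-1).
\end{equation}
By adding to $F$ split summands of weight one, we may assume $R\geq3r$.
\end{s}

The idea is to write each generator in \eqref{gens} as a product of the right number of factors. We do this by attaching to it a chain along which a nilpotent element $u$ moves.

\begin{s}\label{W}\textbf{The module $W$.}
Let $W$ be the free $P$-module of rank $R$ whose basis consists of the $f_i$ and of new symbols
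\[
f_{i,l}\quad(1\leq l<w_i),\qquad g_{\alpha,l}\quad(1\leq l<j_\alpha).
\]
Thus $F\sub W$. Put $f_{i,w_i}=f_i$ and $g_{\alpha,j_\alpha}=g_\alpha$. Define an endomorphism $U$ of $W$ by $UF=0$ and, on the new symbols, by
\[
Uf_{i,l}=f_{i,l+1},\qquad Ug_{\alpha,l}=g_{\alpha,l+1}.
\]
Then $U^r=0$. Filter $W$ as the direct sum of $F_n$ and of the split filtration in which the new symbols $f_{i,l}$ and $g_{\alpha,l}$ have weight $l$. Then
\begin{equation}\label{Wprop}
UW_n\sub W_{n+1},\qquad W_n\sub\n^{n-r}W .
\end{equation}
\end{s}

\begin{s}\label{Wdual}\textbf{The module $W^*$.}
Give $W^*$ the split filtration in which the dual basis has the weights
\[
w(f_i^*)=1,\qquad w(f_{i,l}^*)=w_i-l+1,\qquad w(g_{\alpha,l}^*)=j_\alpha-l .
\]
We stress that this is \emph{not} the dual of the filtration of $W$. The transpose $U^*$ acts by
\[
U^*f_{i,l}^*=f_{i,l-1}^*,\qquad U^*g_{\alpha,l}^*=g_{\alpha,l-1}^*,\qquad
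U^*f_i^*=f_{i,w_i-1}^*+\sum_\alpha f_i^*(g_\alpha)\,g_{\alpha,j_\alpha-1}^* ,
\]
where a term is omitted if its second index is not positive. Since $g_\alpha\in\n F$, the coefficients $f_i^*(g_\alpha)$ lie in $\n$. So the last sum lies in $W_2^*$, and
\begin{equation}\label{Wdprop}
U^*W^*_n\sub W^*_{n+1},\qquad W^*_n\sub\n^{n-r}W^* .
\end{equation}
\end{s}

\begin{s}\label{ring}\textbf{The ring $A$.}
Let $T=P[u]/(u^R)$ act on $W$ through $u\mapsto U$. Form the idealizations
\[
S=T\ltimes W,\qquad A=S\ltimes S^* .
\]
Both are local and free over $P$. Since $S^*$ is the canonical module of $S$, the ring $A$ is Gorenstein \cite[3.3.6]{BH}. As a $P$-module,
\[
A=T\oplus W\oplus W^*\oplus T^*.
\]
Let $\eta_0,\ldots,\eta_{R-1}$ be the basis of $T^*$ dual to $1,u,\ldots,u^{R-1}$. Then $u\eta_l=\eta_{l-1}$, with $\eta_{-1}=0$. Apart from the action of $T$, the only nonzero products between the four summands are
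\begin{equation}\label{pairing}
w\cdot\varphi=\sum_{l<r}\varphi(U^lw)\,\eta_l\qquad(w\in W,\ \varphi\in W^*).
\end{equation}
Give $T$ and $T^*$ the split filtrations with $w(u^l)=l$ and $w(\eta_l)=R-l$. Set
\[
A_n=T_n\oplus W_n\oplus W_n^*\oplus T_n^*\qquad\text{and}\qquad I=A_1 .
\]
\end{s}

\begin{theorem}\label{gor}
(With hypothesis as in \ref{setup}.) $I$ is an $\m$-primary ideal of $A$, and $I^n=A_n$ for all $n$. Moreover:
\begin{enumerate}[\rm 1.]
\item As a filtered $P$-module, $A$ is the direct sum of $F$ and of a split module with weights at most $R$.
\item $I^{n+1}=\n I^n$ for $n\geq R$, and $I$ has multiplicity $4R$.
\item If $F_1=F$ then $I=\m$.
\end{enumerate}
\end{theorem}
\begin{proof}
We first show that $A_aA_b\sub A_{a+b}$ for $a,b\geq0$. By \eqref{Wprop}, \eqref{Wdprop} and the choice of weights on $T$ and $T^*$, we have $uA_b\sub A_{b+1}$. Hence $T_aA_b\sub A_{a+b}$. It remains to consider \eqref{pairing}. For $l<r$ the weight of $\eta_l$ exceeds $R-r\geq2r$. Therefore
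\[
W_a\cdot W_b^*\ \sub\ \n^{a-r}\,\n^{b-r}\,T^*_{2r}\ \sub\ T^*_{a+b}.
\]
So $I$ is an ideal and $I^n\sub A_n$. Clearly $\n A\sub I\neq A$.

For the reverse inclusion it suffices, by \eqref{gens}, to show that each of our generators of weight $n$ lies in $I^n$. Here $f_i$ has weight $w_i$ and $g_\alpha$ has weight $j_\alpha$. The claim is clear for weights $0$ and $1$, and for the elements
\[
u^l,\qquad f_{i,l}=u^{l-1}f_{i,1},\qquad g_{\alpha,l}=u^{l-1}g_{\alpha,1},\qquad \eta_l=u^{R-1-l}\eta_{R-1}.
\]
These include $f_i$ (if $w_i\geq1$) and $g_\alpha$. In $W^*$ we have
\[
g^*_{\alpha,l}=u^{j_\alpha-1-l}g^*_{\alpha,j_\alpha-1},\qquad
f^*_{i,l}=u^{w_i-1-l}f^*_{i,w_i-1},\qquad f^*_{i,w_i-1}\in uf_i^*+\n W^*\sub I^2 .
\]
This proves the claim, so $I^n=A_n$.

Assertion 1 holds by construction. All generators have weight at most $R$, so $I^{n+1}=\n I^n$ for $n\geq R$. Thus $\n A$ is a reduction of $I$, and the multiplicity is $\lambda(A/\n A)=4R$. If $F_1=F$ then $1\in T$ is the only basis element of weight zero, so $A/I=k$.
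\end{proof}

\section{Making the ring normal}

We now change the multiplication of $A$ modulo a high power of $\n$. The first lemma shows that this does not affect the filtration.

\begin{lemma}\label{perturb}
Let $A$ be a finite free $P$-algebra, and let $I\supseteq\n A$ be an ideal with $I^{R+1}=\n I^R$, where $R\geq1$. Let $\circ$ be a second $P$-algebra structure on the module $A$ such that $a\circ b-ab\in\n^{R+2}A$ for all $a,b$. Then $I$ is an ideal for $\circ$, and it has the same powers for both structures.
\end{lemma}
\begin{proof}
The first assertion holds because $\n A\sub I$. For the second it suffices to show that $I\circ I^n=I^{n+1}$ for $n\geq1$. If $n\leq R$ then $\n^{R+2}A\sub\n I^{n+1}$. So $I\circ I^n+\n I^{n+1}=I^{n+1}$, and Nakayama's lemma applies. If $n>R$ then
\[
I\circ I^n=\n^{n-R}(I\circ I^R)=\n^{n-R}I^{R+1}=I^{n+1}.\qedhere
\]
\end{proof}

\begin{s}\textbf{Base change.}
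If $z$ is a finite set of indeterminates, then $k(z)[x_1,\ldots,x_d]_{(x_1,\ldots,x_d)}$ is a localization of $P[z]$. To \emph{adjoin} $z$ means to replace $P$ by this ring and to extend all algebras and modules accordingly. Our algebras stay local, since their residue field is $k$.

Set $h=\min\{2,d-1\}$. Let $S$ be a finite free local $P$-algebra with residue field $k$, and let $W$ be an $S$-module which is finite and free over $P$. We call the pair $(S,W)$ \emph{regular} if, for each prime $\p$ of $S$ of height at most $h$, the ring $S_\p$ is regular and $W_\p\cong S_\p$. Such a prime does not contain $\n$, because $h<d$.
\end{s}

\begin{lemma}\label{det}
Let $U$ be a nilpotent $R\times R$ matrix over $P$, with $R\geq2$, and let $N\geq1$. Adjoin the entries of $d$ generic matrices $Z_1,\ldots,Z_d$, and set
\[
U'=U+\sum_{i=1}^dx_i^NZ_i,\qquad T'=P[u]/(\det(u-U')).
\]
Let $W'$ be $P^R$ with $u$ acting by $U'$. Then $(T',W')$ is a regular pair.
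\end{lemma}
\begin{proof}
We have $\det(u-U')\equiv u^R$ modulo $\n^N$. So $T'$ is local with the same residue field as $P$. The module $W'$ is the cokernel of $Y=u-U'$ over $P[u]$.

Let $\p$ be a prime of $T'$ of height at most $h$, and choose $i$ with $x_i\notin\p$. Once $x_i$ is inverted, the entries of $Y$ can replace those of $Z_i$ as indeterminates. Hence $T'_\p$ is a localization of $Q[Y]/(\det Y)$, where $Q$ is a regular ring and $Y$ is a generic matrix over $Q$. In this ring the minors of size $R-1$ generate an ideal of height $3$. So one of them is a unit in $T'_\p$. It follows that $T'_\p$ is regular and that the cokernel of $Y$ is free of rank one over it.
\end{proof}

\begin{lemma}\label{double}
Let $(S,W)$ be a regular pair and let $N\geq1$. After adjoining indeterminates, $S\oplus W$ has an $S$-algebra structure $S'$ which agrees with that of $S\ltimes W$ modulo $\n^N$, and for which $(S',S'^*)$ is a regular pair.
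\end{lemma}
\begin{proof}
Let $\sigma_1,\ldots,\sigma_m$ generate $\n^N\Hom_S(W\otimes_SW,S)$. Each $\sigma_j$ satisfies
\[
\sigma_j(w,w')=\sigma_j(w',w),\qquad \sigma_j(w,w')w''=\sigma_j(w',w'')w .
\]
Indeed, these identities can be checked at the minimal primes of $S$, where $W$ is free of rank one. Adjoin $z_1,\ldots,z_m$ and put $\sigma=\sum z_j\sigma_j$. Then
\[
(s,w)(s',w')=(ss'+\sigma(w,w'),\ sw'+s'w)
\]
is a commutative and associative product. It agrees with that of $S\ltimes W$ modulo $\n^N$. In particular the resulting ring $S'$ is local.

Let $\mathfrak P$ be a prime of $S'$ of height at most $h$, and let $\p$ be its contraction to the original ring $S$. Since $S'$ is flat over $P$ and $S$ is finite over $P$, the height of $\p$ is at most $h$. So $W_\p\cong S_\p$ and $\n\not\sub\p$. Therefore we may view the $\sigma_j$ as elements of $S_\p$, and one of them, say $\sigma_1$, is a unit. Then $S'_{\mathfrak P}$ is a localization of
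\[
S_\p[z_1,\ldots,z_m,y]\big/\big(y^2-\textstyle\sum z_j\sigma_j\big)\ \cong\ S_\p[z_2,\ldots,z_m,y],
\]
which is regular. Finally, $S'^*$ is the canonical module of $S'$, so it is free of rank one at $\mathfrak P$.
\end{proof}

\begin{theorem}\label{normal}
After adjoining indeterminates, Theorem \ref{gor} holds with a Gorenstein local ring $A'$ which is regular in codimension $h$.
\end{theorem}
\begin{proof}
Take $N=R+2$. Apply Lemma \ref{det} to the matrix $U$ of \ref{W}. Using the basis $1,u,\ldots,u^{R-1}$, identify $T'$ with $T$ as a $P$-module. The multiplication of $T'$ and its action on $W'=W$ agree with those of $T$ modulo $\n^N$.

Apply Lemma \ref{double} to $(T',W')$. We get an algebra $S'$, with the same underlying module as $S$, whose multiplication agrees with that of $S$ modulo $\n^N$. Taking transposes, the actions of $S'$ and $S$ on $S'^*=S^*$ also agree modulo $\n^N$.

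Apply Lemma \ref{double} again, now to $(S',S'^*)$. We get an algebra $A'$ which is regular in codimension $h$. It has the same underlying module as $A$, and the two multiplications agree modulo $\n^N$. So $A'/\n A'\cong A/\n A$, and hence $A'$ is local and Gorenstein. By Lemma \ref{perturb} the powers of $I$ are unchanged.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Part 1 is Proposition \ref{necessary}. Given $C$, let $F$ be as in Proposition \ref{modtofilt}, and let $A$ and $I$ be as in Theorem \ref{gor}. The $\Lambda$-module $\LL^I(A)$ depends only on the filtered $P$-module $A$. So it is the direct sum of $\LL(F)$ and a free $B$-module. Hence $H^i(\LL^I(A))\cong H^i(C)$ for $i<d$, which proves 2. Part 3 follows in the same way from Theorem \ref{normal}. For $d\geq2$ the ring is a normal domain by Serre's criterion.
\end{proof}

\begin{corollary}\label{finitelength}
Let $N_0,\ldots,N_{d-1}$ be graded $B$-modules of finite length, and regard them as $\Lambda$-modules killed by $\tau$. Assume that $\Tor_i^B(N_i,k)$ lives in degrees $\geq1$ for each $i$. Then there are $A$ and $I$ as in the Main Theorem with $H^i(\LL^I(A))\cong N_i$ for all $i<d$. If each $\Tor_i^B(N_i,k)$ lives in degrees $\geq2$, we can take $I=\m$.
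\end{corollary}
\begin{proof}
Let $C^{(i)}$ be the $i$-th syzygy in the minimal resolution of $N_i$ over $B$. It is generated in the degrees in which $\Tor^B_i(N_i,k)$ lives. We have $H^i(C^{(i)})=N_i$, and $H^j(C^{(i)})=0$ for the other $j<d$. Apply the Main Theorem to $C=\bigoplus_iC^{(i)}$ with $\tau C=0$.
\end{proof}

In particular, by \ref{facts}(a), the Ratliff-Rush module $\bigoplus_n\wt{\m^n}/\m^n$ can be any graded $B$-module of finite length which lives in degrees $\geq2$.

\section{Depth of higher associated graded rings}

\begin{theorem}\label{depththm}
Let $d\geq1$ and let $\delta\colon\{1,2,\ldots\}\rt\{0,\ldots,d\}$ be a function.
\begin{enumerate}[\rm 1.]
\item $\delta$ is the depth function of an $\m$-primary ideal in a $d$-dimensional \CM\ local ring if and only if
\begin{enumerate}[\rm a.]
\item $\delta(n)$ is a positive constant for $n\gg0$, and
\item $\delta(n)\leq\delta(mn)$ for all $m,n\geq1$.
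\end{enumerate}
\item $\delta$ is the depth function of the maximal ideal of such a ring if and only if, in addition,
\begin{enumerate}[\rm c.]
\item[\rm c.] either $\delta(1)>0$, or $\delta(n)=0$ for some $n\geq2$.
\end{enumerate}
\end{enumerate}
In both cases we can choose $A$ Gorenstein of any prescribed equal characteristic, normal if $d\geq2$, and with generalized \CM\ associated graded ring.
\end{theorem}
\begin{proof}
Conditions a and b are necessary by \ref{facts}(d) and \ref{facts}(c). Suppose $I=\m$ and $\delta(1)=0$. Then $H^0(\LL)\neq0$. Since $\wt\m=\m$, we get $H^0(\LL)_n\neq0$ for some $n\geq2$. So $\delta(n)=0$, and c is necessary.

Conversely assume a and b, and let $\xi$ be the limit of $\delta$. Then $\delta(n)\leq\xi$ for all $n$, and the set $E=\{n\mid\delta(n)<\xi\}$ is finite. For $i<\xi$ put
\[
N_i=\bigoplus_{n\in E,\ \delta(n)=i}k(-n).
\]
If $\xi<d$, put $N_\xi=B/(X_1,\ldots,X_d)^2$. Put $N_i=0$ for $\xi<i<d$.

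The module $\Tor_i^B(k(-n),k)$ lives in degree $n+i\geq1$. The module $\Tor^B_\xi(N_\xi,k)$ lives in degree $\xi+1\geq2$, because $\xi\geq1$. So Corollary \ref{finitelength} gives $A$ and $I$ with $H^i(\LL)=N_i$, and $G_I(A)$ is generalized \CM\ by \ref{facts}(e). Note that $(N_\xi)_0\neq0$ if $\xi<d$. Hence \ref{facts}(c) gives
\[
\depth G_{I^m}(A)=\min\big(\{\xi\}\cup\{\delta(n)\mid n\in E,\ m \text{ divides } n\}\big).
\]
By b the right-hand side equals $\delta(m)$.

Now assume c as well. The only summand above which prevents us from taking $I=\m$ is $k(-1)$ in $N_0$. It occurs only if $\delta(1)=0$, and it affects only the depth for $m=1$. By c, the module $N_0$ then has another summand, which already forces that depth to be $0$. So we may omit $k(-1)$.
\end{proof}

\begin{example}\label{question}
Let $d=2$ and $C=(X_1,X_2)^2\sub B$, with $\tau C=0$. We obtain a two-dimensional normal Gorenstein domain $(A,\m)$ with
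\[
H^0(\LL^\m(A))=0,\qquad H^1(\LL^\m(A))\cong B/(X_1,X_2)^2 .
\]
So $G_\m(A)$ is generalized \CM, while $\depth G_{\m^n}(A)=1$ for every $n\geq1$. This answers the question in \cite[7.14]{Pu}.
\end{example}

\section{Regularity and the Ratliff-Rush filtration}

\begin{s}\label{mm}
We use the following form of the Mayr-Meyer example, due to Bayer and Stillman \cite{BS}. There is a constant $c_0$ with the following property. For all $m\geq1$ and $D\geq2$, some homogeneous ideal in at most $c_0m$ variables is generated by at most $c_0m$ forms of degree at most $D+2$, and has a minimal first syzygy of degree at least $D^{2^{m-1}}$.
\end{s}

\begin{theorem}\label{regthm}
There is a constant $c>0$ such that the following holds for all sufficiently large $d$ and all $D\geq2$. There exist a normal Gorenstein local domain $(A,\m)$, of dimension $d$ and multiplicity at most $60\,dD$, and an integer $n\geq D^{2^{cd}}$, such that
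\begin{enumerate}[\rm 1.]
\item $\wt{\m^n}\neq\m^n$;
\item $\reg G_\m(A)>n$;
\item $\lambda(A/\m^n)$ differs from the value of the Hilbert-Samuel polynomial at $n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $k$ be infinite and let $m=\lfloor d/c_0\rfloor$. By \ref{mm} there is a homogeneous ideal $\bb\sub B$, with at most $d$ generators of degree at most $D+2$, such that
\[
a:=\reg B/\bb\ \geq\ D^{2^{m-1}}-2 .
\]
For a finitely generated graded $B$-module $M$ and a general linear form $\ell$ we have $\reg M=\max\{\e H^0(M),\ \reg M/\ell M\}$; see \cite[20.20]{Ei}. So after adding at most $d$ linear forms to $\bb$ we may assume that
\[
\e H^0(B/\bb)=\reg B/\bb=a .
\]

Let $C=(B/\bb)(-2)$ with $\tau C=0$. Let $g_\alpha$ be the generators of $\bb$, written in the variables $x_i$. The filtration of Proposition \ref{modtofilt} is then
\[
F=P,\qquad F_n=\n^{n-1}+\sum_\alpha\n^{\,n-2-\deg g_\alpha}g_\alpha .
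\]
In \ref{setup} there is one basis element, of weight $1$, and there are at most $2d$ elements $g_\alpha$, with $j_\alpha=\deg g_\alpha+2\leq D+4$. We take $r=D+4$. By \eqref{rank} we can arrange that
\[
R\leq(2d+3)(D+4)\leq15\,dD .
\]
Theorem \ref{normal} gives a normal Gorenstein domain $(A,\m)$ of multiplicity $4R\leq60\,dD$ with $H^0(\LL^\m(A))\cong H^0(C)$.

Put $n=a+2$. If $c<1/c_0$ and $d$ is large, then $n\geq D^{2^{cd}}\geq R$. Assertions 1 and 2 follow from \ref{facts}(a) and \ref{facts}(b).

By Proposition \ref{modtofilt} and Theorem \ref{gor}, for all $j$ we have
\[
\lambda(A/\m^j)=\dim_kC_j+\sum_b\lambda(P/\n^{j-w(b)}),
\]
where the sum is finite and all weights are at most $R$. The sum is a polynomial in $j$ for $j\geq R$. Since $n=\reg C$, we have $H^i(C)_n=0$ for $i\geq1$. By the Grothendieck-Serre formula \cite[4.4.3]{BH}, $\dim_kC_n$ exceeds the value of the Hilbert polynomial of $C$ by $\dim_kH^0(C)_n>0$. This proves 3.
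\end{proof}

\begin{remark}
Taking $D=2$ gives regularity doubly exponential in the multiplicity. Fixing $d$ and letting $D$ grow shows that any bound $\reg G_\m(A)\leq K_d\,e^{\gamma_d}$ must have $\gamma_d\geq2^{cd}$ for large $d$.
\end{remark}

\section{The conjecture of Eisenbud and Ulrich}

In this section the regularity of $R(I)$ is taken with respect to $R(I)_+$. Recall that $\reg R(I)=\reg G_I(A)$; see \cite{Tr}.

\begin{s}\label{eusetup}\textbf{Setup.}
Fix an integer $c\geq3$ and put
\[
p=2c(c-1)-1,\qquad q=2c(c-1)+1,\qquad N=pq+c(p+q).
\]
Since $c(c-1)(p+q)=pq+1$, we have
\begin{equation}\label{bezout}
cpq=(c-1)N-1 .
\end{equation}
Let $I\sub k[y,z]$ be the ideal generated by the following four monomials of degree $N$:
\[
x_1=y^N,\qquad u=y^{p(q+c)}z^{cq},\qquad v=y^{cp}z^{q(p+c)},\qquad x_2=z^N .
\]
Thus $F(I)\cong k[x_1,u,v,x_2]$. Set $r=p+q+c-2$.
\end{s}

\begin{theorem}\label{euthm}
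(With hypothesis as in \ref{eusetup}.) The fiber cone $F(I)$ is \CM\ and $\reg F(I)=r$. However $\wt{I^n}\neq I^n$ for $n=r+c-3$. Consequently
\[
\reg R(I)\ \geq\ \reg F(I)+c-2 .
\]
\end{theorem}
\begin{proof}
Comparing exponents gives
\[
u^{p+c}=x_1^pv^c,\qquad v^{q+c}=x_2^qu^c,\qquad u^pv^q=x_1^px_2^q .
\]
So $F(I)$ is generated as a $k[x_1,x_2]$-module by the monomials $u^iv^j$ which are not formally divisible by $u^{p+c}$, $v^{q+c}$ or $u^pv^q$. There are $(p+c)(q+c)-c^2=N$ of them. We have $v/u=(z/y)^{pq}$, so \eqref{bezout} gives
\begin{equation}\label{ratio}
(v/u)^c=(x_2/x_1)^{c-1}\,y/z .
\end{equation}
Hence the fraction field of $F(I)$ is $k(y/z,y^N)$, which has degree $N$ over $k(x_1,x_2)$. Therefore our $N$ monomials form a basis of $F(I)$ over $k[x_1,x_2]$. So $F(I)$ is \CM, and its regularity is the largest degree of a basis element. This degree is $r$. It is attained by
\[
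w_1=u^{p+c-1}v^{q-1}\qquad\text{and}\qquad w_2=u^{p-1}v^{q+c-1}.
\]
In particular $I^{r+1}=(x_1,x_2)I^r$.

By \eqref{ratio} we can define
\[
f=\frac{y\,w_1x_2^{c-2}}{x_1}=\frac{z\,w_2x_1^{c-2}}{x_2}.
\]
The first expression has a non-negative exponent of $z$, and the second has a non-negative exponent of $y$. So $f$ is a monomial in $k[y,z]$, of degree $nN+1$. The two expressions show that $x_1f$ and $x_2f$ lie in $I^{n+1}$. Hence
\[
fI^{r+1}=f(x_1,x_2)I^r\sub I^{n+r+1},
\]
that is, $f\in\wt{I^n}$.

Suppose $f\in I^n$. Since $I^n$ is generated by monomials of degree $nN$, one of
\[
f/y=w_1x_2^{c-2}/x_1,\qquad f/z=w_2x_1^{c-2}/x_2
\]
lies in $k[x_1,u,v,x_2]$. This is impossible, because $w_1$ and $w_2$ belong to a basis over $k[x_1,x_2]$. So $\wt{I^n}\neq I^n$. Localizing at $(y,z)$ and using \ref{facts}(b), we get $\reg R(I)\geq n+1=r+c-2$.
\end{proof}

\begin{example}
For $c=3$ we get
\[
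I=(y^{215},\ y^{176}z^{39},\ y^{33}z^{182},\ z^{215}).
\]
Here $\reg F(I)=25$, and this is also the reduction number of $I$ with respect to $(y^{215},z^{215})$. The monomial $y^{2470}z^{2906}$ lies in $\wt{I^{25}}$ but not in $I^{25}$. So $\reg R(I)\geq26$.
\end{example}

\begin{remark}
Our method has three limits. We obtain isolated singularities only for $d\leq3$. The rings of section four are normal, but the ideals need not be; for normal ideals and $d\geq 2$ there is the further restriction $\xi_I(A)\geq2$ of Huckaba and Huneke \cite{HH}, and we do not classify their depth functions. Nor do we determine which depth functions occur in regular local rings.
\end{remark}

\end{document}
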